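\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,enumerate,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\half}{\frac{1}{2}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Drho}{{\mathcal D}^{\rho}}
\newcommand{\Ycal}{{\mathcal Y}}
\newcommand{\Ecal}{{\mathcal E}}
\newcommand{\Hcal}{{\mathcal H}}
\newcommand{\Gcal}{{\mathcal G}}
\newcommand{\qhat}{{\widehat q}}
\newcommand{\abar}{{\overline{a}}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\ee}{\mathbf{e}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{A Short Proof of the Genus Two Determinant Formulas for Free Fermions on a Self-Sewn Torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
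\maketitle

\begin{abstract}
Tuite and Zuevsky showed that, on a self-sewn torus, the continuous orbifold partition function of the rank two free fermion vertex operator superalgebra is a multiple of an infinite determinant, and that the generating form for correlation functions is the partition function times a determinant of genus two Szeg\H{o} kernels. We give a short proof of both formulas, including convergence. It is based on one linear equation obeyed by the sewing vector and on the residue theorem. We do not need to compute a dual basis, invert an infinite matrix, or know a sewing expansion for the genus two Szeg\H{o} kernel.
\end{abstract}

\section{Introduction}
Correlation functions for a Vertex Operator Superalgebra (VOSA) on a genus two Riemann surface can be built from genus one data, either by joining two tori (the $\epsilon$--formalism) or by attaching a handle to one torus (the $\rho$--formalism) \cite{MT2,MT3,TZ2}. They are defined as infinite sums over states, and their convergence and their geometric meaning both have to be derived from the algebra.

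For the rank two free fermion VOSA in the $\rho$--formalism this was done by Tuite and Zuevsky. Their main results \cite[Theorems~5.1 and 5.3]{TZ4} express the partition function through an infinite determinant $\det(I-T)$, and the generating form for $n$--point functions through the genus two Szeg\H{o} kernel $S^{(2)}$. Their proof first establishes locality and associativity for a generalized vertex algebra and extends the torus calculations of \cite{MT1} to it. It then matches the signs from reordering vertex operators against those of an explicit dual Fock basis. Convergence and the identification of $S^{(2)}$ are imported from a separate study \cite{TZ1} of $\det(I-T)$ and $(I-T)^{-1}$.

The proof given here uses none of these results. Its starting point is that invariance of the bilinear form is a linear equation for the sewing vector $\Ecal$, the sum over states regarded as a single tensor. We use this equation twice. Solved algebraically, it writes $\Ecal$ as a product of commuting factors, and expanding the product gives the principal minors of $-T$. Read analytically, it says that the correlation functions glue across the handle, and then the residue theorem determines them. Convergence follows from Cauchy's inequality and the exclusion principle. Beyond classical function theory, we quote only the facts needed to define the objects in the two theorems.

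Several of the ideas have a history. Characterizing fermionic states by linear equations is the method of the operator formalism \cite{AGMV} and of the free fermion Segal theory \cite{Te}. That a convergent sewing sum obeys the gluing conditions is a general principle for conformal blocks, see \cite{G}. Determining fermion correlators by their poles is due to Raina \cite{R}, and at genus one it amounts to an identity of Frobenius \cite{Fr}. The torus formulas of Section~\ref{sec:torus} are essentially those of \cite{MT1,TZ4}; we obtain them from the oscillator trace familiar in string theory \cite{GSW}. Among later papers, \cite{T} treats Heisenberg intertwiners at any genus by combinatorial methods, and \cite{Zu} derives Pfaffian formulas in the Schottky scheme from analytic properties of the correlators that are assumed there. Our contribution is the short route through these ideas to the theorems of \cite{TZ4}.

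\medskip
Section~\ref{sec:szego} contains the residue lemma and the definitions of $T$ and $S^{(2)}$. It also makes explicit three points that the statements in \cite{TZ4} need: a bound on $\rho$ required for the sewing, a choice of branches, and the non-vanishing of a theta value in the definition of $T$. Section~\ref{sec:vosa} computes the sewing vector, and Section~\ref{sec:torus} the torus functions. The two main results are Theorems~\ref{thm:Z} and~\ref{thm:G} in Section~\ref{sec:main}. The Appendix contains the oscillator trace and shows that the bound on $\rho$ cannot be dropped. We do not revisit the modular properties and the triple product identity that are deduced from these theorems in \cite{TZ4}.

\section{The Szeg\H{o} Kernel on a Self-Sewn Torus}\label{sec:szego}
We begin with a lemma that will be applied at genus one and again at genus two. Factors $dx^{\half}$ are suppressed throughout.

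\subsection{Szeg\H{o} Kernels and Determinants}
Let $L$ be a line bundle on a compact Riemann surface $\Sigma$ with canonical bundle $\omega_\Sigma$. A \emph{Szeg\H{o} kernel} for $L$ is a meromorphic section $S(x,y)$, of $L$ in $x$ and of $\omega_\Sigma\otimes L^{-1}$ in $y$, whose only singularity is a simple pole $S(x,y)\sim 1/(x-y)$ on the diagonal.

\begin{lemma}\label{lem:wick}
Let $S$ be a Szeg\H{o} kernel for $L$ and let $F_0\in\C$. For $n\ge1$ let $F_n(x_1,y_1,\ldots,x_n,y_n)$ be given for distinct points $y_1,x_2,\ldots,y_n$ in some open subset of $\Sigma$. Suppose that $F_n$
\begin{enumerate}[(i)]
\item is a section of $L$ in $x_1$, holomorphic apart from at most simple poles at $y_1,\ldots,y_n$;
\item is alternating in $y_1,\ldots,y_n$;
\item has residue $F_{n-1}(x_2,y_2,\ldots,x_n,y_n)$ at $x_1=y_1$.
\end{enumerate}
Then $F_n=F_0\det\big(S(x_i,y_j)\big)_{i,j=1}^n$.
\end{lemma}
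\noindent\textbf{Proof.} The residues of the 1-form $z\mapsto S(x_1,z)F_n(z,y_1,\ldots,x_n,y_n)$ sum to zero. Hence
\[
F_n=\sum_{j=1}^n(-1)^{j-1}S(x_1,y_j)\,F_{n-1}^{(j)},
\]
where $F_{n-1}^{(j)}$ has arguments $x_2,\ldots,x_n$ and the $y_i$ with $i\ne j$. By induction this is the expansion of the determinant along its first row. $\square$

\medskip
In particular, a Szeg\H{o} kernel is unique if it exists.

\subsection{The Sewing Domain}
Let $\im\tau>0$, $q=e^{2\pi i\tau}$ and $\Lambda=2\pi i(\Z\tau+\Z)$, and let $D(q)$ be the minimal length of a non-zero vector in $\Lambda$. Mark the points $p_1=0$ and $p_2=w\notin\Lambda$, with local coordinates $z_a=z-p_a$, and write $\overline1=2$, $\overline2=1$. Put
\[
R=\tfrac12\min\{D(q),\ \mathrm{dist}(w,\Lambda)\}.
\]
For $0<r<R$ the closed disks of radius $r$ about the points of $\Lambda$ and $w+\Lambda$ are disjoint. Let $X_r\subset\C$ be their complement. On the domain
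\[
\Drho=\{(\tau,w,\rho):\ 0<|\rho|<R^2\}
\]
we obtain a genus two surface $\Sigma^{(2)}$ from $X_r/\Lambda$, for any $r$ with $|\rho|/R<r<|\rho|^{\half}$, by identifying the two annuli $r<|z_a|<|\rho|/r$ through $z_1z_2=\rho$.

The inequality $2|\rho|^{\half}<D(q)$ is imposed in the construction of $\Sigma^{(2)}$ in \cite[Section~2.2]{TZ4}, although it is not repeated in the displayed definition of $\Drho$ there. Section~\ref{app:domain} shows that convergence fails without it.

\subsection{The Torus Kernel and the Matrix $T$}
Fix real $\alpha_1,\beta_1,\beta_2$, a number $\kappa\in(-\half,\half)$ and an odd integer $B$. Put
\begin{gather*}
\theta_a=-e^{-2\pi i\beta_a},\qquad \phi_1=-e^{2\pi i\alpha_1},\qquad \phi_2=-e^{2\pi i\kappa},\\
\xi=e^{\half i\pi B},\qquad D_1=\theta_2^{-1},\qquad D_2=-\theta_2 .
\end{gather*}
The theta function and the elliptic prime form are
\begin{align}
\vartheta(z)&=\sum_{\mu\in\Z+\alpha_1}q^{\half\mu^2}e^{\mu(z+2\pi i\beta_1)},\notag\\
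K(z)&=2\sinh\frac z2\,\prod_{n\ge1}\frac{(1-q^ne^z)(1-q^ne^{-z})}{(1-q^n)^2}.\label{eq:K}
\end{align}
The shifts of $z$ by $2\pi i$ and $2\pi i\tau$ multiply $\vartheta(z)$ by $-\phi_1$ and $-\theta_1q^{-\half}e^{-z}$, and multiply $K(z)$ by $-1$ and $-q^{-\half}e^{-z}$. Let $L_1$ be the line bundle on $\C/\Lambda$ whose sections have multipliers $\phi_1$ and $\theta_1e^{-\kappa w}$. If $\vartheta(\kappa w)\ne0$, its Szeg\H{o} kernel is $P(x-y)$, where
\[
P(z)=\frac{\vartheta(z+\kappa w)}{\vartheta(\kappa w)K(z)}.
\]

Fix logarithms of $\rho$ and $K(w)$, and let $J(x)=\big(K(x-w)/K(x)\big)^\kappa$. Near the marked points we always use the branches
\begin{equation}\label{eq:branch}
J(w+z)=\frac{K(z)^\kappa}{K(w+z)^\kappa},\qquad
J(z)=e^{-i\pi B\kappa}\,\frac{K(w-z)^\kappa}{K(z)^\kappa},
\end{equation}
where $K(z)^\kappa\sim z^\kappa$ and $K(w\pm z)^\kappa\sim K(w)^\kappa$. This is the convention $w-x=e^{i\pi B}(x-w)$ of \cite{TZ4}. For $\vartheta(\kappa w)\ne0$ set
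\[
S_\kappa(x,y)=J(x)P(x-y)J(y)^{-1}.
\]
We use labels $m=(a,k)$ and $m'=(b,l)$ with $a,b\in\{1,2\}$ and $k,l\ge1$, and write $k_a=k+(-1)^{\abar}\kappa$. Define $C$, $d$ and $\overline d$ by the expansions
\begin{align}
S_\kappa(p_\abar+x,p_b+y)&=\delta_{\abar b}\frac{(x/y)^{(-1)^b\kappa}}{x-y}+\sum_{k,l\ge1}C(m,m')\,x^{k_a-1}y^{l_b-1},\label{eq:C}\\
S_\kappa(x,p_b+y)&=\sum_{l\ge1}d_{m'}(x)\,y^{l_b-1},\notag\\
S_\kappa(p_\abar+x,y)&=\sum_{k\ge1}\overline d_m(y)\,x^{k_a-1}.\notag
\end{align}
Once the fractional powers are removed, the double series is the Taylor series of a function holomorphic for $|x|,|y|<R$. Cauchy's inequality therefore gives, for $r,s<R$, $x\in X_r$ and $y\in X_s$,
\begin{equation}\label{eq:cauchy}
|C(m,m')|\le As^{-k}r^{-l},\qquad |d_{m'}(x)|\le Ar^{-l},\qquad |\overline d_m(y)|\le As^{-k},
\end{equation}
where $A$ is locally uniform in $x,y$ and the parameters.

The matrix $T$ of \cite{TZ1,TZ4} is
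\[
T(m,m')=\xi\rho^{\half(k_a+l_b-1)}C(m,m')D_b .
\]
Put $c_m=-\xi D_a\rho^{k_a-\half}$, and $c_\mm=\prod_{m\in\mm}c_m$ for a finite set of labels $\mm$. Writing $T(\mm)$ and $C(\mm)$ for principal submatrices, we have
\begin{equation}\label{eq:det}
\det(I-T)=\sum_\mm\det\big(-T(\mm)\big)=\sum_\mm c_\mm\det C(\mm).
\end{equation}
We take the first equality as the definition, and prove absolute convergence in Section~\ref{sec:main}. Only finitely many entries of $T$ contribute below any given order in $\rho$. So \eqref{eq:det} is also the expansion in $\rho$ of $\exp\Tr\log(I-T)$, which is the definition in \cite{TZ4}.

\subsection{The Genus Two Szeg\H{o} Kernel}
Let $L_2$ be the line bundle on $\Sigma^{(2)}$ whose sections are the functions $H$ such that $H/J$ is a section of $L_1$ over $X_r/\Lambda$ and
\begin{equation}\label{eq:glue}
H(p_a+z)=\xi D_a\rho^{\half}z^{-1}H(p_\abar+\rho/z),\qquad r<|z|<|\rho|/r .
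\end{equation}
The conditions for $a=1$ and $a=2$ are equivalent because $\xi^2D_1D_2=1$.

These are the half-differentials with multipliers $(\theta_1,\phi_1,\theta_2,\phi_2)$ of \cite[Section~2.3]{TZ4}. Indeed, $J$ has monodromy $-\phi_2^{a-\abar}$ about $p_a$. With $dz_a^{\half}=(-1)^{\abar}\xi\rho^{\half}z_\abar^{-1}dz_\abar^{\half}$, condition \eqref{eq:glue} says that the value of $H\,dz^{\half}$ at $z_a$ is $-\theta_2^{a-\abar}$ times its value at $z_\abar$. The genus two kernel $S^{(2)}$ is the Szeg\H{o} kernel of $L_2$. It is defined when the corresponding genus two theta constant is non-zero \cite{F}.

\section{The Free Fermion VOSA and the Sewing Vector}\label{sec:vosa}
In this section we recall the algebraic setting and then compute the sum over states as a tensor.

\subsection{Vertex Operators and Twisted Modules}\label{sec:setup}
Let $[h(j),h(k)]=j\delta_{j,-k}$ and $h(z)=\sum_nh(n)z^{-n-1}$. (These modes are called $a(n)$ in \cite{TZ4}.) Let $M\otimes e^\gamma$ be the Fock module on which the charge $h(0)$ equals $\gamma$, with the usual Virasoro modes $L(n)$. Let $e^{\gamma\qhat}$ be the operator that shifts the charge by $\gamma$. The intertwiners are
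\begin{gather}
\Ycal(e^\gamma,z)=e^{\gamma\qhat}\exp\Big(\gamma\sum_{n>0}\frac{h(-n)}nz^n\Big)\exp\Big(-\gamma\sum_{n>0}\frac{h(n)}nz^{-n}\Big)z^{\gamma h(0)},\label{eq:Y1}\\
\Ycal\big(h(-k_1)\cdots h(-k_j)e^\gamma,z\big)=\ :\!\prod_{i=1}^j\frac{\partial^{k_i-1}h(z)}{(k_i-1)!}\ \Ycal(e^\gamma,z)\!:\ ,\label{eq:Y2}
\end{gather}
where normal ordering moves the $h(n)$ with $n\ge0$ to the right. Put $V_{\Z+\nu}=\bigoplus_{\gamma\in\Z+\nu}M\otimes e^\gamma$. Then $V_\Z$ is the rank two free fermion VOSA, generated by $\psi^\pm=e^{\pm1}$, and the $V_{\Z+\nu}$ are its twisted modules. As in \cite{TZ4} we write $\sigma f_a=e^{2\pi i\beta_ah(0)}$.

The square bracket operators $\Ycal[u,z]=\Ycal(e^{zL(0)}u,e^z-1)$ define an isomorphic structure. The isomorphism has the form $\exp\sum_{i\ge1}r_iL(i)$, so it preserves charges and fixes every $e^\gamma$ \cite{Z,H}. We use the following two parts of the standard setting.

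\medskip\noindent\emph{The Fock basis} \cite{K}. On $V_{\Z+\nu}$ we have $\Ycal[\psi^\pm,z]=\sum_{n\in\Z}\psi^\pm[n]z^{-n-1\pm\nu}$. The only non-zero anticommutators are $\{\psi^+[n],\psi^-[-n-1]\}=1$, and $\psi^\pm[n]e^\nu=0$ for $n\ge0$. The ordered monomials in the $\psi^\pm[-k]$, $k\ge1$, applied to $e^\nu$ form a basis.

\medskip\noindent\emph{The Li--Zamolodchikov form} \cite{TZ3}. The square bracket invariant form for the map $z\mapsto\rho/z$ pairs $V_{\Z+\kappa}$ with $V_{\Z-\kappa}$ non-degenerately. It pairs only vectors of opposite charge and equal square bracket weight, and $\langle e^\kappa,e^{-\kappa}\rangle=(e^{i\pi B}\rho)^{-\half\kappa^2}$. For $u$ of charge $\nu$, the defining invariance property applied to $\psi^+$ reads
\begin{equation}\label{eq:inv}
\langle\Ycal[\psi^+,z]u,v\rangle=-e^{-i\pi B\nu}\xi\rho^{\half}z^{-1}\langle u,\Ycal[\psi^+,\rho/z]v\rangle .
\end{equation}

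\subsection{The Sewing Vector}
Let $\Hcal=V_{\Z+\kappa}\otimes V_{\Z-\kappa}$ and $\ee=e^\kappa\otimes e^{-\kappa}$. The first factor will be inserted at $p_2=w$ and the second at $p_1=0$. Define
\[
\psi_2^\pm(z)=\Ycal[\psi^\pm,z]\otimes1,\qquad
\psi_1^\pm(z)=e^{\mp i\pi Bh(0)}\otimes\Ycal[\psi^\pm,z].
\]
Since $B$ is odd, the Klein factor $e^{\mp i\pi Bh(0)}$ makes the fields at the two points anticommute. It will also account for all the phases below.

For $m=(a,k)$, let $\zeta_m^+$ and $\zeta_m^-$ be the coefficients of $z^{k_a-1}$ in $\psi^+_\abar(z)$ and in $\psi^-_a(z)$, respectively. These are the creation modes. Thus $\Hcal$ is the exterior algebra on the $\zeta^\pm_m$ applied to $\ee$, and
\begin{equation}\label{eq:modes}
\psi_a^+(z)=\sum_{k\ge1}\Big(z^{k_\abar-1}\zeta^+_{(\abar,k)}+z^{-k_a}\frac{\partial}{\partial\zeta^-_{(a,k)}}\Big).
\end{equation}
The \emph{sewing vector} is the formal sum
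\[
\Ecal=\sum_\Psi\sigma f_2\Psi\otimes\overline\Psi
\]
over the Fock basis of $V_{\Z+\kappa}$, where $\{\overline\Psi\}$ is the dual basis. Put
\[
c_0=e^{2\pi i\beta_2\kappa}(e^{i\pi B}\rho)^{\half\kappa^2},\qquad \zeta_\mm=\prod_{m\in\mm}\zeta_m^+\zeta_m^- .
\]

\begin{proposition}\label{prop:E}
For $a=1,2$, as formal series in $z$,
\begin{equation}\label{eq:sew}
\psi_a^+(z)\Ecal=\xi D_a\rho^{\half}z^{-1}\psi^+_\abar(\rho/z)\Ecal .
\end{equation}
Consequently
\begin{equation}\label{eq:E}
\Ecal=c_0\prod_m\big(1+c_m\zeta_m^+\zeta_m^-\big)\ee=c_0\sum_\mm c_\mm\zeta_\mm\ee .
\end{equation}
\end{proposition}
\noindent\textbf{Proof.} Let $\Ecal_0=\sum_\Psi\Psi\otimes\overline\Psi$. Any operator $O$ with adjoint $O^\dagger$ obeys $(O\otimes1)\Ecal_0=(1\otimes O^\dagger)\Ecal_0$. Since $\psi^+$ raises the charge by one, \eqref{eq:inv} says that
\[
O=e^{i\pi Bh(0)}\Ycal[\psi^+,z]\quad\text{has adjoint}\quad O^\dagger=\xi\rho^{\half}z^{-1}\Ycal[\psi^+,\rho/z].
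\]
Hence $\psi_2^+(z)\Ecal_0=\xi\rho^{\half}z^{-1}\psi_1^+(\rho/z)\Ecal_0$. Now apply $\sigma f_2\otimes1$. It commutes with $\psi_1^+$, and moving it past $\psi_2^+$ produces the factor $e^{2\pi i\beta_2}=D_2^{-1}$. This gives \eqref{eq:sew} for $a=2$, and $z\mapsto\rho/z$ gives it for $a=1$.

By \eqref{eq:modes}, the coefficient of $z^{-k_a}$ in \eqref{eq:sew} is $(\partial/\partial\zeta_m^-+c_m\zeta_m^+)\Ecal=0$. Therefore $\prod_m(1-c_m\zeta_m^+\zeta_m^-)\Ecal$ is annihilated by every $\partial/\partial\zeta^-_m$, so it contains no $\zeta^-$. Its total charge is zero, so it contains no $\zeta^+$ either. It is thus a multiple of $\ee$, and the multiple is the coefficient $e^{2\pi i\beta_2\kappa}/\langle e^\kappa,e^{-\kappa}\rangle=c_0$ of $\ee$ in $\Ecal$. $\square$

\medskip
Each Fock vector $\Psi$ occurs, up to a scalar, as the first factor of exactly one $\zeta_\mm\ee$. So the terms of \eqref{eq:E} are precisely the terms $\sigma f_2\Psi\otimes\overline\Psi$.

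\section{Torus Intertwining Correlation Functions}\label{sec:torus}
We next evaluate the torus trace on the vectors $\zeta_\mm\ee$. Put $\mathcal X(u,z)=\Ycal(e^{zL(0)}u,e^z)$ and
\[
Z^{(1)}(u_1,w_1;\ldots;u_n,w_n)=\Tr_{V_{\Z+\alpha_1}}\Big(\sigma f_1\,\mathcal X(u_1,w_1)\cdots\mathcal X(u_n,w_n)\,q^{L(0)-1/24}\Big).
\]
This is continued analytically from $\re w_1>\cdots>\re w_n>\re w_1-2\pi\im\tau$.

By a \emph{cluster} at $p$ we mean a vector
\[
u=\Ycal[e^{\gamma_1},t_1]\cdots\Ycal[e^{\gamma_{j-1}},t_{j-1}]e^{\gamma_j},\qquad j\ge1,
\]
inserted at $p$. Its \emph{list} of charges and positions is $(\gamma_i,p+t_i)_{i=1}^j$, with $t_j=0$. Functions of these positions are to be expanded in $1\gg|t_1|\gg\cdots\gg|t_{j-1}|$.

\begin{proposition}\label{prop:product}
Let $u_1,\ldots,u_n$ be clusters at $w_1,\ldots,w_n$. Let $(\gamma_i,z_i)_{i=1}^N$ be the concatenation of their lists, and suppose $\sum_i\gamma_i=0$. Then
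\[
Z^{(1)}(u_1,w_1;\ldots;u_n,w_n)=\frac{\vartheta\big(\sum_i\gamma_iz_i\big)}{\eta(\tau)}\prod_{i<j}K(z_i-z_j)^{\gamma_i\gamma_j},
\]
where $\eta(\tau)=q^{1/24}\prod_{n\ge1}(1-q^n)$.
\end{proposition}
This is a direct calculation from \eqref{eq:Y1} and \eqref{eq:Y2}, carried out in Section~\ref{app:trace}. In particular,
\[
Z_\kappa:=Z^{(1)}(e^\kappa,w;e^{-\kappa},0)=\frac{\vartheta(\kappa w)}{\eta(\tau)K(w)^{\kappa^2}}.
\]

For signs $\epsilon_i=\pm1$, define linear functionals on $\Hcal$ by
\begin{multline*}
\Phi\big(\psi^{\epsilon_1}(z_1)\cdots\psi^{\epsilon_j}(z_j)\,\big|\,u\otimes v\big)\\
=Z^{(1)}(\psi^{\epsilon_1},z_1;\ldots;\psi^{\epsilon_j},z_j;u,w;v,0).
\end{multline*}
We abbreviate $\Phi_n(v)=\Phi\big(\psi^+(x_1)\psi^-(y_1)\cdots\psi^+(x_n)\psi^-(y_n)\,|\,v\big)$ for $v\in\Hcal$. When $\sum_{i=1}^N\epsilon_i=0$, put
\begin{equation}\label{eq:F}
F=\frac{\vartheta\big(\kappa w+\sum_i\epsilon_iz_i\big)}{\eta(\tau)K(w)^{\kappa^2}}\prod_{i<j}K(z_i-z_j)^{\epsilon_i\epsilon_j}\prod_iJ(z_i)^{\epsilon_i}.
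\end{equation}
Since $K$ is odd, $F$ is alternating in the pairs $(\epsilon_i,z_i)$.

\begin{proposition}\label{prop:F}
The series
\[
\Phi\big(\psi^{\epsilon_1}(z_1)\cdots\psi^{\epsilon_j}(z_j)\,\big|\,\psi^{\epsilon_{j+1}}_{a_{j+1}}(t_{j+1})\cdots\psi^{\epsilon_N}_{a_N}(t_N)\ee\big)
\]
is the expansion of $F$, with $z_i=p_{a_i}+t_i$ for $i>j$, in $1\gg|t_{j+1}|\gg\cdots\gg|t_N|$.
\end{proposition}
\noindent\textbf{Proof.} Both sides change sign when adjacent fields at different marked points are exchanged. So we may assume that the fields $\psi_2^\pm$ precede the fields $\psi_1^\pm$. The vector in $\Hcal$ is then a tensor product of two clusters, times a factor $e^{-i\pi B\kappa\epsilon_i}$ for each $i$ with $a_i=1$. Apply Proposition~\ref{prop:product}. A fermion standing before $e^\kappa$ meets $e^{\kappa}$ and $e^{-\kappa}$ in the factor $\big(K(z_i-w)/K(z_i)\big)^{\kappa\epsilon_i}$. One with $a_i=1$ gives $\big(e^{-i\pi B}K(w-z_i)/K(z_i)\big)^{\kappa\epsilon_i}$. By \eqref{eq:branch}, both are $J(z_i)^{\epsilon_i}$. $\square$

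\medskip
Write $F_n$ for $F$ with arguments $(+,x_1),(-,y_1),\ldots,(+,x_n),(-,y_n)$, so that $F_0=Z_\kappa$. Then
\begin{equation}\label{eq:props}
F_n\prod_i\frac{J(y_i)}{J(x_i)}\quad\text{satisfies (i)--(iii) of Lemma~\ref{lem:wick} for }L_1 .
\end{equation}
Indeed, the multipliers in $x_1$ follow from those of $\vartheta$ and $K$. The poles come from the factors $K(x_1-y_j)^{-1}$. At $x_1=y_1$, all other dependence on $x_1$ and $y_1$ cancels.

\begin{corollary}\label{cor:minor}
If $\vartheta(\kappa w)\ne0$, then
\[
\Phi_n(\zeta_\mm\ee)=Z_\kappa\det\begin{bmatrix}S_\kappa(x_i,y_j)&d_{m'}(x_i)\\ \overline d_m(y_j)&C(m,m')\end{bmatrix}_{1\le i,j\le n;\ m,m'\in\mm}.
\]
\end{corollary}
\noindent\textbf{Proof.} Let $\mm$ have $\ell$ elements. By \eqref{eq:props} and Lemma~\ref{lem:wick},
\[
F_{n+\ell}=Z_\kappa\det\big(S_\kappa(x_i,y_j)\big)_{i,j=1}^{n+\ell}.
\]
By Proposition~\ref{prop:F}, $\Phi_n(\zeta_\mm\ee)$ is a coefficient in the expansion of this function in its last $\ell$ pairs of variables. Each variable occurs in a single row or column, so the coefficient can be taken entry by entry. The pole term in \eqref{eq:C} does not contribute, since every term in either expansion of $1/(x-y)$ contains a negative power. $\square$

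\section{Genus Two Partition and Correlation Functions}\label{sec:main}
We can now prove the two theorems. In our notation, the generating form and the partition function of \cite[Section~5]{TZ4} are
\begin{equation}\label{eq:G}
\Gcal_n^{(2)}=\sum_\Psi\Phi_n\big(\sigma f_2\Psi\otimes\overline\Psi\big),\qquad Z^{(2)}=\Gcal^{(2)}_0 .
\end{equation}
By Proposition~\ref{prop:E} we have, term by term,
\begin{equation}\label{eq:series}
\Gcal_n^{(2)}=c_0\sum_\mm c_\mm\Phi_n(\zeta_\mm\ee).
\end{equation}

\subsection{The Partition Function}
\begin{theorem}\label{thm:Z}
The series $Z^{(2)}$ converges absolutely and locally uniformly on $\Drho$. Its sum is holomorphic for each local choice of $\log\rho$ and $\log K(w)$, and
\[
Z^{(2)}=e^{2\pi i\beta_2\kappa}(e^{i\pi B}\rho)^{\half\kappa^2}\,Z^{(1)}(e^\kappa,w;e^{-\kappa},0)\,\det(I-T).
\]
Where $\vartheta(\kappa w)=0$, so that $T$ is undefined, the right side is understood as a limit in $\beta_1$.
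\end{theorem}
The only analytic input is the following estimate, which serves for all $n$.

\begin{proposition}\label{prop:conv}
Let $0<r,s<R$ and $rs>|\rho|$. Then \eqref{eq:series} converges absolutely for $x_i\in X_r$ and $y_j\in X_s$ with $x_i-y_j\notin\Lambda$. The convergence is locally uniform in these points and in $\tau,w,\rho,\beta_1$.
\end{proposition}
\noindent\textbf{Proof.} Assume first that $\vartheta(\kappa w)\ne0$. Let $Q=|\rho|/(rs)<1$. Let $\mm$ have $\ell$ elements and put $|\mm|=\sum_{(a,k)\in\mm}k$. Expand the determinant in Corollary~\ref{cor:minor} as a sum over permutations. By \eqref{eq:cauchy}, after enlarging $A$, the term labeled $\mm$ is at most
\[
(n+\ell)!\,A^{n+\ell+1}Q^{|\mm|}.
\]
Each value of $k$ occurs at most twice in $\mm$, so $|\mm|\ge\ell^2/4$. Hence $(n+\ell)!\,A^{n+\ell+1}Q^{|\mm|/2}$ is bounded independently of $\mm$. The series is therefore dominated by a constant multiple of
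\[
\sum_\mm Q^{|\mm|/2}=\prod_{k\ge1}\big(1+Q^{k/2}\big)^2<\infty .
\]
Nothing so far requires $\beta_1$ to be real. By \eqref{eq:F}, each term is an entire function of $\beta_1$, and $\vartheta(\kappa w)$ is an entire function of $\beta_1$ that is not identically zero. If it vanishes at the given $\beta_1$, apply the bound on a small circle about $\beta_1$ that avoids its zeros. By the maximum principle, the same bound holds for each term inside the circle. $\square$

\medskip
\noindent\textbf{Proof of Theorem~\ref{thm:Z}.} Proposition~\ref{prop:conv} with $n=0$ and $|\rho|^{\half}<r=s<R$ gives convergence and holomorphy, also in $\beta_1$. For $\vartheta(\kappa w)\ne0$, Corollary~\ref{cor:minor} turns \eqref{eq:series} into $c_0Z_\kappa\sum_\mm c_\mm\det C(\mm)$. By \eqref{eq:det} this is $c_0Z_\kappa\det(I-T)$. $\square$

\subsection{The Generating Form}
\begin{theorem}\label{thm:G}
Let $(\tau,w,\rho)\in\Drho$. The series $\Gcal_n^{(2)}$ converges for $x_i,y_j\in X_{|\rho|^{1/2}}$ with $x_i-y_j\notin\Lambda$. Whenever $S^{(2)}$ is defined,
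\[
\Gcal^{(2)}_n(x_1,y_1,\ldots,x_n,y_n)=Z^{(2)}\det\big(S^{(2)}(x_i,y_j)\big)_{i,j=1}^n .
\]
This formula continues $\Gcal_n^{(2)}$ meromorphically to all of $\Sigma^{(2)}$ in each variable.
\end{theorem}
\noindent\textbf{Proof.} We check the hypotheses of Lemma~\ref{lem:wick} for $L_2$. Fix $y_1,x_2,\ldots,y_n\in X_{|\rho|^{1/2}}$, distinct modulo $\Lambda$. Choose $s$ with $|\rho|^{\half}<s<R$ so that they all lie in $X_s$, and then $r$ with $|\rho|/s<r<|\rho|^{\half}$. By Proposition~\ref{prop:conv}, the series converges locally uniformly for $x_1\in X_r$ away from the $y_j$.

By Proposition~\ref{prop:F} and \eqref{eq:props}, each term of \eqref{eq:series} is $J(x_1)$ times a section of $L_1$ over $X_r/\Lambda$, with at most simple poles at the $y_j$. It is alternating in the $y_j$, and its residue at $x_1=y_1$ is the corresponding term of $\Gcal^{(2)}_{n-1}$. These properties pass to the sum by uniform convergence, including on small circles about the $y_j$.

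It remains to verify the gluing condition \eqref{eq:glue} in $x_1$. Put
\[
\Phi'(v)=\Phi\big(\psi^-(y_1)\psi^+(x_2)\cdots\psi^-(y_n)\,\big|\,v\big).
\]
Move $(+,x_1)$ past the next $2n-1$ arguments of $F$. Proposition~\ref{prop:F} then shows that, for $v\in\Hcal$, the Laurent expansion of $\Phi_n(v)$ at $x_1=p_a+z$ is $-\Phi'(\psi_a^+(z)v)$. (Here a Laurent series includes the overall factor $z^{(-1)^a\kappa}$.) Laurent coefficients may be summed term by term, so
\[
\Gcal^{(2)}_n\big|_{x_1=p_a+z}=-\Phi'\big(\psi_a^+(z)\Ecal\big),\qquad r<|z|<s .
\]
Each coefficient on the right is an absolutely convergent sum over monomials in the $\zeta_m^\pm$. No monomials are merged, because a mode of $\psi_a^+$ is injective on the monomials that it does not annihilate. We may therefore apply $\Phi'$ to \eqref{eq:sew} coefficient by coefficient, and the result is \eqref{eq:glue}.

Thus $\Gcal_n^{(2)}$ is a meromorphic section of $L_2$ in $x_1$, and Lemma~\ref{lem:wick} applies with $F_0=Z^{(2)}$. $\square$

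\begin{remark}\rm
The sewing formula of \cite{TZ1} for $S^{(2)}$ comes out as a consequence. Suppose that $S^{(2)}$ and $T$ are defined and $Z^{(2)}\ne0$. Restrict \eqref{eq:series} for $n=1$ to labels with $k\le N$, and let $c=\mathrm{diag}(c_m)$. The sum is then a finite bordered determinant, and its Schur complement gives
\[
S^{(2)}(x,y)=S_\kappa(x,y)-\lim_{N\to\infty}\big[d(x)\,c\,(I+Cc)^{-1}\,\overline d(y)^{T}\big]_{k\le N}.
\]
The matrix $-Cc$ is conjugate to $T$ by a diagonal matrix.
\end{remark}

\section{Appendix}
\subsection{Proof of Proposition~\ref{prop:product}}\label{app:trace}
For a list $\mathcal I=(\gamma_i,z_i)_i$ put $\gamma=\sum_i\gamma_i$, $\pi_n=\sum_i\gamma_ie^{nz_i}$ and $\Delta_{ij}=\big(2\sinh\half(z_i-z_j)\big)^{\gamma_i\gamma_j}$. Define
\[
W(\mathcal I)=e^{\gamma\qhat}\exp\Big(\sum_{n>0}\frac{\pi_nh(-n)}n\Big)\exp\Big(-\sum_{n>0}\frac{\pi_{-n}h(n)}n\Big)\,e^{(h(0)+\half\gamma)\sum_i\gamma_iz_i}.
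\]

First let $u$ be a single cluster at $p$, with list $\mathcal I$. Normal ordering \eqref{eq:Y1} gives
\[
u=e^{\half\gamma\sum_i\gamma_it_i}\prod_{i<j}\Delta_{ij}\cdot\exp\Big(\sum_{n>0}\frac{h(-n)}n\sum_i\gamma_i(e^{t_i}-1)^n\Big)e^\gamma .
\]
The operator $e^{pL(0)}$ multiplies this by $e^{\half\gamma^2p}$ and replaces $e^{t_i}-1$ by $e^{z_i}-e^p$. By \eqref{eq:Y2} and Taylor's theorem, the vertex operator at $e^p$ of the resulting exponential vector is $:\!\prod_i\Ycal(e^{\gamma_i},e^{z_i})\!:$. Hence $\mathcal X(u,p)=\prod_{i<j}\Delta_{ij}\cdot W(\mathcal I)$.

Next let $\mathcal I,\mathcal I'$ be lists with $\re z_i>\re z_j$ for $i\in\mathcal I$ and $j\in\mathcal I'$. When we normal order $W(\mathcal I)W(\mathcal I')$, each such pair contributes $(1-e^{z_j-z_i})^{\gamma_i\gamma_j}$ from the oscillators and $e^{\half(z_i-z_j)\gamma_i\gamma_j}$ from the zero modes. The product of these two factors is $\Delta_{ij}$. For the concatenated list $\mathcal I$ we therefore have
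\[
\mathcal X(u_1,w_1)\cdots\mathcal X(u_n,w_n)=\prod_{i<j}\Delta_{ij}\cdot W(\mathcal I),\qquad\gamma=0 .
\]

Finally, the diagonal matrix elements in the monomial basis of $\C[x]$ give
\[
\Tr\big(e^{ux}e^{v\partial_x}Q^{x\partial_x}\big)=\sum_{j\ge i\ge0}\binom ji\frac{(uv)^i}{i!}Q^j=\frac1{1-Q}\exp\frac{uvQ}{1-Q}.
\]
Apply this to each oscillator, with $h(-n)=x$, $h(n)=n\partial_x$ and $Q=q^n$. The sum over the charges $\mu\in\Z+\alpha_1$ is a theta series, and so
\[
\Tr_{V_{\Z+\alpha_1}}\big(\sigma f_1W(\mathcal I)q^{L(0)-1/24}\big)
=\frac{\vartheta\big(\sum_i\gamma_iz_i\big)}{\eta(\tau)}\exp\Big(-\sum_{n>0}\frac{\pi_n\pi_{-n}q^n}{n(1-q^n)}\Big).
\]
This converges locally uniformly when all $|\re(z_i-z_j)|<2\pi\im\tau$. The last exponential equals $\prod_{i,j}\prod_{n\ge1}(1-q^ne^{z_i-z_j})^{\gamma_i\gamma_j}$. Since $\sum_i\gamma_i^2=-2\sum_{i<j}\gamma_i\gamma_j$, formula \eqref{eq:K} shows that its product with $\prod_{i<j}\Delta_{ij}$ is $\prod_{i<j}K(z_i-z_j)^{\gamma_i\gamma_j}$. $\square$

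\subsection{The Bound on $\rho$}\label{app:domain}
This subsection is not used in the proofs. Take $\kappa=0$ and $\vartheta(0)\ne0$. Suppose that $D(q)<2|\rho|^{\half}<\mathrm{dist}(w,\Lambda)$, which is possible when $\im\tau$ is large. The series $P(z)-1/z=\sum_{j\ge0}e_jz^j$ has radius of convergence $D(q)$. For $m=(1,k)$, $m'=(2,l)$ and $j=k+l-2$ we have
\[
|C(m,m')|=|C(m',m)|=\binom j{k-1}|e_j|,\qquad |c_mc_{m'}|=|\rho|^{j+1}.
\]
The product $c_mc_{m'}C(m,m)C(m',m')$ is bounded, by Cauchy's inequality. For $|k-l|\le1$, the $j$th root of $|c_mc_{m'}C(m,m')C(m',m)|$ has upper limit $4|\rho|/D(q)^2>1$. So the terms of $Z^{(2)}$ with $\mm=\{m,m'\}$ are unbounded, and the sum over the Fock basis diverges.

\begin{thebibliography}{AGMV}
\bibitem[AGMV]{AGMV} Alvarez-Gaum\'e, L., Gomez, C., Moore, G. and Vafa, C.: Strings in the operator formalism, Nucl. Phys. \textbf{B303} (1988) 455--521.
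\bibitem[F]{F} Fay, J.D.: \emph{Theta Functions on Riemann Surfaces}, Lecture Notes in Mathematics \textbf{352}, Springer, 1973.
\bibitem[Fr]{Fr} Frobenius, G.: \"Uber die elliptischen Functionen zweiter Art, J. Reine Angew. Math. \textbf{93} (1882) 53--68.
\bibitem[G]{G} Gui, B.: Convergence of sewing conformal blocks, arXiv:2011.07450.
\bibitem[GSW]{GSW} Green, M., Schwarz, J. and Witten, E.: \emph{Superstring Theory}, Vol.~2, Cambridge University Press, 1987.
\bibitem[H]{H} Huang, Y.-Z.: Differential equations, duality and modular invariance, Commun. Contemp. Math. \textbf{7} (2005) 649--706.
\bibitem[K]{K} Kac, V.: \emph{Vertex Algebras for Beginners}, 2nd ed., University Lecture Series \textbf{10}, AMS, 1998.
\bibitem[MT1]{MT1} Mason, G. and Tuite, M.P.: Torus chiral $n$-point functions for free boson and lattice vertex operator algebras, Commun. Math. Phys. \textbf{235} (2003) 47--68.
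\bibitem[MT2]{MT2} Mason, G. and Tuite, M.P.: On genus two Riemann surfaces formed from sewn tori, Commun. Math. Phys. \textbf{270} (2007) 587--634.
\bibitem[MT3]{MT3} Mason, G. and Tuite, M.P.: Free bosonic vertex operator algebras on genus two Riemann surfaces II, arXiv:1111.2264.
\bibitem[R]{R} Raina, A.K.: Fay's trisecant identity and conformal field theory, Commun. Math. Phys. \textbf{122} (1989) 625--641.
\bibitem[T]{T} Tuite, M.P.: The Heisenberg generalized vertex operator algebra on a Riemann surface, arXiv:2006.01255.
\bibitem[Te]{Te} Tener, J.E.: Construction of the unitary free fermion Segal CFT, arXiv:1608.02095.
\bibitem[TZ1]{TZ1} Tuite, M.P. and Zuevsky, A.: The Szeg\H{o} kernel on a sewn Riemann surface, Commun. Math. Phys. \textbf{306} (2011) 617--645.
\bibitem[TZ2]{TZ2} Tuite, M.P. and Zuevsky, A.: Genus two partition and correlation functions for fermionic vertex operator superalgebras I, Commun. Math. Phys. \textbf{306} (2011) 419--447.
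\bibitem[TZ3]{TZ3} Tuite, M.P. and Zuevsky, A.: A generalized vertex operator algebra for Heisenberg intertwiners, J. Pure Appl. Algebra \textbf{216} (2012) 1442--1453.
\bibitem[TZ4]{TZ4} Tuite, M.P. and Zuevsky, A.: Genus two partition and correlation functions for fermionic vertex operator superalgebras II, arXiv:1308.2441.
\bibitem[Z]{Z} Zhu, Y.: Modular invariance of characters of vertex operator algebras, J. Amer. Math. Soc. \textbf{9} (1996) 237--302.
\bibitem[Zu]{Zu} Zuevsky, A.: Szeg\H{o} quasiforms: a Schottky-scheme construction for vertex operator superalgebras, arXiv:2611.06446.
\end{thebibliography}
\end{document}
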